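\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\stm}{\mathtt{stm}}
\newcommand{\q}{\mathtt{q}}
\newcommand{\app}{\mathrel{{*}{=}}}
\newcommand{\Sw}{\mathsf{Sw}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lu}{\mathsf{u}}
\newcommand{\op}[1]{\mathtt{#1}}
\newcommand{\Test}[1]{\textsc{Test}_{#1}}
\newcommand{\AST}{\textsc{Ast}}
\newcommand{\PAST}{\textsc{Past}}

\begin{document}

\title{On the Turing Completeness of Quantum Programs with a Single Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study quantum programs whose only unbounded memory is one stack. If the stack is operated under classical control, their termination probabilities can be compared with any rational, and (positive) almost-sure termination is decidable, just as for probabilistic pushdown systems. We prove that all of this fails once a qubit may control a push or a pop. One stack, finitely many qubits, Clifford+T gates and measurements suffice to simulate any Turing machine step by step, with an arbitrarily small probability of ever making an error. Hence quantum pushdown automata with intermediate measurements and no time bound recognize, with bounded error, exactly the decidable languages. The termination probability of one-stack programs cannot be approximated within any error below $1/2$, and their almost-sure termination is $\Pi^0_2$-complete. The proof stores data in the phase gradient of a superposition of stack heights, and shows that this data survives when the letters carrying it are popped.
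\end{abstract}

\section{Introduction}

\subsubsection{Motivations.}
Is a quantum program harder to analyze than a probabilistic one? Avanzini, Moser, P\'echoux and Perdrix~\cite{AMPP} located the main quantitative properties of Clifford+T programs in the arithmetical hierarchy, and found the levels already known for probabilistic programs~\cite{KK}. Their language has unbounded integer variables, so it is Turing-complete before any qubit is used. The comparison therefore cannot tell how much difficulty comes from quantum mechanics itself.

For automation, the question matters most on classes where probabilistic analysis is decidable. The central infinite-state class of this kind consists of programs with finite data and one stack, that is, probabilistic pushdown systems or recursive Markov chains~\cite{EKM,EY}. Decidability rests on a simple fact: to reach a letter deep in the stack, a program has to give up all but finitely much of the information stored above it.

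A quantum program can push and pop in superposition. Figure~\ref{fig:flip} shows a small example. The program $\op{Flip}$ lets a push of the letter $\la$ interfere with doing nothing. On the stack state $L^{-1/2}\sum_{0\le y<L}e^{iky}\ket{\la^y}$ it returns $1$ with probability $\sin^2(k/2)+O(1/L)$, and it does not change the \emph{frequency} $k$. A block of identical letters can thus hold a real parameter that can be consulted repeatedly. Our starting point is that this parameter can be kept while the whole block is popped and rebuilt.

\begin{figure}[t]
\hrulefill
\[
\op{Flip}\ \triangleq\ \begin{array}[t]{l}
\q_1\app \op{H};\quad \q_1,\q_2\app\op{CNOT};\quad \q_1,\q_2\app\op{CSw}_{\la};\quad \q_1\app\op{H};\\
\op{x}=\op{meas}\ \q_1;\quad \op{if}\ \op{x}\ \op{then}\ \q_1\app\op{X}\ \op{else}\ \op{skip}
\end{array}
\]
\hrulefill
\caption{Reading a frequency. Both qubits start and end in state $\ket0$. The third statement pushes $\la$ in the branch where $\q_1=1$.}
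\label{fig:flip}
\end{figure}

\subsubsection{Contributions.}
We take the language of~\cite{AMPP}, remove its integer variables, and add one reversible stack operation, which inspects the top letter and pushes or pops at most one letter.

Our main contribution is that this language is Turing-complete (Theorem~\ref{thm:sim}). For every probabilistic Turing machine and every $\delta>0$, there is a one-stack program that reproduces the entire, possibly infinite, run of the machine with probability at least $1-\delta$. In terms of automata, every decidable language is recognized with bounded error by a one-way quantum pushdown automaton with intermediate measurements (Corollary~\ref{cor:lang}).

Our second contribution is the classification in Table~\ref{tab:main} (Theorem~\ref{thm:table}). Almost-sure termination and the five threshold problems for the termination probability are as hard with one quantum stack as they are for unrestricted programs. All of them are decidable under classical control of the stack. On this class, quantum control alone accounts for the whole difference between decidability and $\Pi^0_2$-completeness.

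The construction has two layers. The top block of the stack carries a \emph{clock}, which produces very rare random signals and uses its own frequency to time its own removal and reconstruction (Section~\ref{s:clock}). The block below it carries a counter that is operated with the help of these signals (Section~\ref{s:sim}). The rest of the stack stays available as an ordinary stack, and a stack together with a counter is enough to simulate a tape. We make no claim of efficiency.

\subsubsection{Related work.}
Quantum pushdown automata were introduced by Moore and Crutchfield~\cite{MC} and by Golovkins~\cite{Gol}. Later variants have a classical stack~\cite{NHK}, a garbage tape~\cite{Nak}, or general quantum operations~\cite{Yak,SY}. Our programs belong to the last kind. The known separations from classical automata concern particular non-context-free languages and promise problems. They are typically obtained by running several classical automata in superposition~\cite{Gol,MNYW,Nak}, a technique that we reuse in Proposition~\ref{prop:past}. We know of no earlier simulation of Turing machines with one quantum stack. Our theorem uses intermediate measurements and unbounded time, so it does not apply to real-time models or to the unitary model of~\cite{Gol}. Undecidability of branching-time model checking is stated for a notion of quantum pushdown system in~\cite{LL}, but that problem is undecidable for probabilistic pushdown systems too~\cite{BKS}.

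On the side of program analysis, expected runtimes are computable in finite dimension~\cite{LZBY}, and exact analysis extends to certain loops with unbounded classical counters~\cite{Gao}. Recent work also covers automated cost bounds~\cite{MS} and calculi for infinite-dimensional state spaces~\cite{GUK}. Recursion under classical control is studied in~\cite{Sel,FYY}. The decidable column of Table~\ref{tab:main} is a direct adaptation of~\cite{EKM,EY}, included for comparison.

Several ingredients of our proof are borrowed. Wave packets that trigger gates as they travel go back to Feynman~\cite{Fey}, and scattering at a fixed frequency is used by Childs~\cite{Chi}. The program $\op{Flip}$ is Kitaev's eigenvalue test~\cite{Kit}. Rare events serve as timers in~\cite{Fre,AW}. Counting by an irrational rotation is due to Ambainis and Watrous~\cite{AW}, and Remscrim~\cite{Rem} combined it with Baker's theorem. The encoding of a tape by counters is Minsky's~\cite{Min}. What is new here is a register that survives the removal of its own letters, and the proof that it can time itself forever.

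\section{Quantum programs with one stack}
\label{s:lang}

This section fixes the language and its semantics.

\subsection{Syntax}
A program has finitely many Boolean variables $\op{x}$, finitely many qubits $\q$, and one stack over a finite alphabet $\Gamma$. Its statements are
\[
\begin{array}{rcl}
\stm&::=&\op{skip}\mid \op{x}=\op{b}\mid \stm;\stm\mid \op{if}\ \op{b}\ \op{then}\ \stm\ \op{else}\ \stm\mid \op{while}\ \op{b}\ \op{do}\ \stm\\
&&\mid\ \overline{\q}\app\op{U}\mid \op{x}=\op{meas}\ \q\mid \q_1,\q_2\app\op{CSw}_\gamma .
\end{array}
\]
Here $\op{b}$ is a Boolean expression, $\op{U}$ is a Clifford+T gate, and $\gamma\in\Gamma$. We freely use variables of finite range, resets of qubits, fair coins, and an instruction $\op{abort}$ that terminates the program. All of these are easily expressed.

\subsection{Operational semantics}
The stack has state space $\ell^2(\Gamma^*)$, with the top written on the right. On one qubit and the stack, the unitary $\Sw_\gamma$ exchanges
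\[
\ket1\ket{w}\ \longleftrightarrow\ \ket0\ket{w\gamma}\qquad(w\in\Gamma^*)
\]
and fixes $\ket0\ket w$ if $w$ does not end in $\gamma$. With the qubit set to $1$, it pushes $\gamma$. With the qubit set to $0$, it tries to pop $\gamma$ and reports whether it succeeded. The statement $\q_1,\q_2\app\op{CSw}_\gamma$ applies $\Sw_\gamma$ to $\q_2$ and the stack, controlled by $\q_1$.

A configuration consists of a statement, a Boolean store, and a unit vector $\Psi\in(\mathbb C^2)^{\otimes n}\otimes\ell^2(\Gamma^*)$. A gate multiplies $\Psi$ by its unitary. A measurement with projections $M_0,M_1$ has outcome $i$ with probability $\norm{M_i\Psi}^2$ and leaves the vector $M_i\Psi/\norm{M_i\Psi}$. Classical statements have their usual meaning. On \emph{input} $w$, the stack starts in $\ket w$ and all bits and qubits start at $0$. This defines a Markov chain. The sequence of outcomes so far is the \emph{history}, and it determines the configuration.

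A \emph{circuit} is a sequence of gates, possibly including stack gates, that returns its ancillas to $\ket0$. The inverse and the controlled version of a circuit are again circuits. Indeed, $\Sw_\gamma$ is an involution, and every unitary on qubits with entries in $\Z[1/\sqrt2,i]$ has an exact Clifford+T circuit with one ancilla~\cite{GS}. A \emph{test} of a circuit $W$ prepares a qubit in $\ket+$, applies $W$ controlled by it, and measures it in the basis $\ket\pm$. The outcome $\pm$ has Kraus operator $(1\pm W)/2$.

A program is \emph{classically controlled} if each stack gate is immediately preceded by measurements of its two qubits. Its stack is then always in a basis state.

\begin{example}
The program $\op{Flip}$ is a test of ``push $\la$''. Run $n$ times from the empty stack, it returns only zeros with probability
\[
\Bigl\lVert 2^{-n}\sum_y\tbinom ny\ket{\la^y}\Bigr\rVert^2=4^{-n}\tbinom{2n}{n}=\int_{-\pi}^{\pi}\cos^{2n}(k/2)\,\frac{dk}{2\pi}.
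\]
It behaves like a coin of bias $\sin^2(k/2)$, where $k$ is drawn once and for all. Its classically controlled version is a fair coin.
\end{example}

\section{Turing completeness and the arithmetical hierarchy}
\label{s:results}

We now state the main results.

\subsection{Quantitative problems}
Write $\tp(\stm)$ for the probability that $\stm$ terminates on the empty input. We use the problems of~\cite{AMPP} with the constant post-expectation $1$. An arbitrary computable post-expectation could hide a computation and would make hardness trivial.

\begin{definition}
For $\mathcal R\in\{<,\le,=,\ge,>\}$, the set $\Test{\mathcal R}$ consists of the pairs $(\stm,a)$ with $a$ rational and $\tp(\stm)\mathrel{\mathcal R}a$. The set $\AST$ consists of the programs with $\tp(\stm)=1$. The set $\PAST$ consists of the programs whose expected number of steps on the empty input is finite.
\end{definition}

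\subsection{The simulation theorem}
Our Turing machines have one two-way infinite tape over $\{0,\dots,N-1\}$, with $N\ge2$ and blank $0$. They may toss a fixed number of fair coins at each step. A configuration has finitely many non-blank cells, and the input is written immediately to the left of the head.

The simulating program runs in \emph{rounds}. At the start of each round it encodes some configuration of the machine, beginning with the initial one. A round is \emph{correct} if it carries out one step of the machine with fresh coins or, in a halting configuration, terminates and outputs the machine's state.

\begin{theorem}[Simulation]\label{thm:sim}
From a Turing machine $M$ and a rational $\delta\in(0,1)$ one can compute a one-stack program $\op{Sim}(M,\delta)$ such that, for every input of $M$:
\begin{enumerate}
\item for every fixed sequence of coin tosses of $M$, with probability at least $1-\delta$ all rounds are correct;
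\item with probability $1$, every round ends and only finitely many rounds are incorrect.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lang}
A language is decidable if and only if some one-stack program, on every input, terminates with the right answer with probability at least $2/3$.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:sim}(1). For the other, enumerate the terminating histories until one answer has accumulated probability above $1/2$.\qed
\end{proof}
An automaton with a one-way input tape can begin by copying its input to the stack. So the corollary holds for such automata as well.

\subsection{Completeness results in the arithmetical hierarchy}

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\toprule
&Problem&Classical control&Quantum control\\
\midrule
\emph{Approximation}&$\tp$ within $\epsilon$, $0<\epsilon<\frac12$&computable&uncomputable\\[1mm]
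\emph{Testing}&$\Test{>}$&decidable&$\Sigma^0_1$-complete\\
&$\Test{\ge}$&decidable&$\Pi^0_2$-complete\\
&$\Test{=}$&decidable&$\Pi^0_2$-complete\\
&$\Test{\le}$&decidable&$\Pi^0_1$-complete\\
&$\Test{<}$&decidable&$\Sigma^0_2$-complete\\[1mm]
\emph{Termination}&$\AST$&decidable&$\Pi^0_2$-complete\\
&$\PAST$&decidable&$\Sigma^0_1$-hard, in $\Sigma^0_2$\\
\bottomrule
\end{tabular}
\vspace{2mm}
\caption{Quantitative analysis of programs with one stack.}
\label{tab:main}
\end{table}

Part~1 of Theorem~\ref{thm:sim} rules out approximation. It is not enough for $\AST$, because a single error might send the simulation into a spurious infinite run. Part~2 handles this: if $M$ halts from every configuration, then the simulation terminates almost surely in spite of its errors.

\begin{theorem}\label{thm:table}
The problems of Table~\ref{tab:main} have the status shown there.
\end{theorem}

The next two sections construct $\op{Sim}(M,\delta)$. The Appendix contains all remaining proofs.

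\section{A clock that survives popping}
\label{s:clock}

We first show how to operate below the top block of the stack without discarding the block's quantum state.

\paragraph*{Notations.}
On $\ell^2(\Z)$, let $P$ be the projection onto the negative positions, and put
\[
U\ket x\triangleq\ket{x+1},\qquad F\ket x\triangleq\ket{-1-x},\qquad R\ket x\triangleq\frac{\ket{2x}+\ket{2x+1}}{\sqrt2},\qquad D\triangleq\frac{2-U-U^\dagger}{4}.
\]
The Fourier transform $\hat\psi(z)=\sum_x\psi(x)z^x$, with $z=e^{ik}$, turns $U$ into multiplication by $z$ and $D$ into multiplication by $\sin^2(k/2)$. The reflection $F$ commutes with $D$. We write $\langle A\rangle_\psi$ for $\bra\psi A\ket\psi$. A test of $U$ or of $U^\dagger$ has outcome $-$ with probability $\langle D\rangle_\psi$.

\subsection{Lines and passages}
Fix a letter $\gamma$ and a \emph{direction qubit} $\op d$. For words $w$ not containing $\gamma$, identify
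\[
\ket0_{\op d}\ket{w\gamma^y}=\ket{-1-y}\otimes\ket w,\qquad\qquad \ket1_{\op d}\ket{w\gamma^y}=\ket{y}\otimes\ket w .
\]
We call the factor $\ell^2(\Z)$ the \emph{line} of $\gamma$. Applying $\Sw_\gamma$ to $\op d$ and then negating $\op d$ implements $U$. Negating $\op d$ implements $F$, and measuring $\op d$ is the measurement $\{P,1-P\}$. The line is \emph{at rest} if its state is supported on negative positions. Under repeated application of $U$, a state at rest pops its letters, exposes $w$, and pushes letters again. Different components of the state expose $w$ at different times.

We use three variants of $U$, called \emph{engines}.
\begin{itemize}
\item Let $V$ be a circuit, the \emph{payload}, that involves neither $\gamma$ nor the qubits that operate the line. The engine $U[V]$ applies $V$ controlled on the position being $-1$, and then applies $U$.
\item Let $A$ be a circuit on one further qubit $\op f$. The engine $U\{A\}$ applies $A$ controlled on $\op d=1$, and then applies $U$.
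\item The engine $U_R$ uses one further qubit $\op e$. It applies $U$ controlled on $\op e=0$, and then negates $\op e$ controlled on $\op d=0$.
\end{itemize}
A \emph{passage} with engine $W$ starts at rest, and first sets $\op e$ to $\ket+$ if $W=U_R$. It then applies $W$, tests $W$ and measures $\op d$, in any order determined by the history, until $\op d$ is found to be $1$. Finally it applies $F$, which puts the line at rest again.

\begin{lemma}\label{lem:passage}
Fix the outcomes of a passage. Suppose that with engine $U$ it would apply the operator $FK$ to the line. Then with engines $U[V]$, $U\{A\}$ and $U_R$ it applies, respectively,
\[
FK\otimes V,\qquad F\Bigl(\sum_x\ket x\bra x\otimes A^x\Bigr)K,\qquad FKR .
\]
In the last case $\op e$ ends in state $\ket0$.
\end{lemma}

The payload is thus applied exactly once, without error, and it does not become entangled with the line. The difficulty is that a measurement of $\op d$ may cut the wave in two and disturb its frequency. To make this unlikely, $\op d$ must be measured very rarely, and more rarely as time goes on. A finite control cannot wait that long by itself, so we let the frequency set the rate.

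\subsection{The clock}
The \emph{clock} is the line of a letter $\la$. Its operations are given in Figure~\ref{fig:clock}. They depend on a constant $r\ge1$, fixed in Section~\ref{s:sim}, and on $c\triangleq6r+6$.

\begin{figure}[t]
\hrulefill
\begin{description}
\item[$\op{bounce}(W)$:] Repeat the following until $\op d$ is found to be $1$, and then apply $F$. Apply $W$, perform $c$ tests of $W$, and toss four fair coins. If all tests give $-$ and all coins give heads (a \emph{tick}), measure $\op d$.
\item[$\op{draw}$:] Perform $r$ tests of $U^\dagger$. The \emph{level} is the length of the initial run of outcomes $-$. If it equals $r$, abort. Otherwise return it.
\item[$\op{step}(V)$:] Run $\op{bounce}(U[V])$, then return the result of $\op{draw}$.
\item[$\op{cool}$:] Set $\op e$ to $\ket+$ and run $\op{bounce}(U_R)$.
\end{description}
\hrulefill
\caption{Operations of the clock. Each of them leaves the clock at rest.}
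\label{fig:clock}
\end{figure}

Let $FB_\omega$ be the Kraus operator of $\op{bounce}(U)$ for a complete sequence of outcomes $\omega$. It is defined on all of $\ell^2(\Z)$. Collect these operators into $B\psi\triangleq(B_\omega\psi)_\omega\in\bigoplus_\omega\ell^2(\Z)$, and let operators on $\ell^2(\Z)$ act on this sum componentwise. The key estimate says that a bounce almost conserves small frequencies.

\begin{lemma}[Almost conservation]\label{lem:bounce}
The map $B$ is an isometry, so every bounce ends almost surely. For all $\psi\in\ell^2(\Z)$,
\[
\norm{(UB-BU)\psi}\le\tfrac12\norm{D^{c/2}\psi}.
\]
Moreover, if $\op{cool}$ takes the clock from $\psi$ to $\psi'$, then $\Ex\langle D\rangle_{\psi'}\le\frac{25}{32}\langle D\rangle_\psi$.
\end{lemma}

If $D$ is about $p$, a level of at least $i$ has probability about $p^i$, whereas a bounce causes a disturbance of order $p^{c/2}$. Since $c$ is much larger than $r$, the clock stays accurate for much longer than it takes to produce its rarest signal. We now make this precise.

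A \emph{client} is any adaptive procedure that operates on its own bits and qubits, and accesses the stack only by calling $\op{step}$ and $\op{cool}$. By Lemma~\ref{lem:passage}, it has an exact quantum stack over $\Gamma\setminus\{\la\}$. Given the history, the clock is in a pure state of its own. The client learns about the clock only through the levels.

\begin{definition}\label{def:ideal}
An \emph{ideal execution} of a client, with initial scale $p_0\le1/32$, applies the payloads directly and takes the levels from a random source with the following properties.
\begin{enumerate}
\item The source depends on the client only through the order of the calls to $\op{step}$ and $\op{cool}$.
\item After $n$ calls to $\op{cool}$, the \emph{scale} is $p=4^{-n}p_0$. Conditionally on the entire past, each draw then satisfies
\[
(p/4)^i\le\Pr[\text{level}\ge i]\le(2p)^i\qquad(1\le i\le r).
\]
\end{enumerate}
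A draw of level $r$ still aborts the program.
\end{definition}

\begin{theorem}[Clock]\label{thm:clock}
There is a constant $C$, depending only on $r$, with the following property. Consider a client at a moment when no bounce or draw is in progress and the clock has state $\psi$. Let $E$ be an event concerning the future levels and the future outcomes of the client. Suppose that, for all $p_0\le1/32$, it has probability at most $a\sqrt{p_0}$ in every ideal execution that starts at this moment with scale $p_0$. Then its true probability is at most $C(a+1)\langle D\rangle_\psi^{1/3}$.
\end{theorem}

The event $E$ may concern the whole infinite future, and $\psi$ is arbitrary. Together with the cooling bound of Lemma~\ref{lem:bounce}, this is what lets the simulation recover from errors.

\section{Simulation of Turing machines}
\label{s:sim}

We now build a client that has a classical stack and an independent counter.

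\subsection{A counter}
As in~\cite{Boy}, consider $G\triangleq T^\dagger HTH\in SU(2)$. Its trace $1+1/\sqrt2$ is not an algebraic integer. Hence its eigenvalues $\lambda,\lambda^{-1}$ are not roots of unity. We need a standard consequence of Baker's theory of linear forms in logarithms.

\begin{proposition}[\cite{BW}]\label{prop:baker}
Let $\lambda$ be an algebraic number of modulus $1$ that is not a root of unity. There is an integer $\kappa\ge1$ such that $|\lambda^m-1|\ge(2|m|)^{-\kappa}$ for all integers $m\neq0$.
\end{proposition}

We fix the absolute constants
\[
\nu\triangleq6\kappa+2,\qquad t\triangleq\nu+3,\qquad g\triangleq2\nu+8,\qquad r\triangleq2g+4 .
\]
The counter consists of the line of a second letter $\lb$ in the client's stack, with its own qubits $\op d,\op e,\op f$. Its state is a function $\varphi:\Z\to\mathbb C^2$, where $\mathbb C^2$ is the space of $\op f$. A classical sign $\sigma\in\{\pm1\}$ keeps track of the reflections. The value $m$ is represented by the approximate relation
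\[
\varphi(x+1)\approx G^{\sigma m}\varphi(x).
\]
Figure~\ref{fig:counter} lists the operations. Pushing or popping a letter other than $\la$ and $\lb$ is done by $\op{swap}_\gamma$, with its qubit set beforehand and measured afterwards.

\begin{figure}[t]
\hrulefill
\begin{description}
\item[$\op{pass}(W)$:] Repeat the following until $\op d$ is found to be $1$: call $\op{step}(W)$ and, if the level is at least $g$, measure $\op d$. Then apply $F$ and negate $\sigma$.
\item[$\op{reset}$:] Set $\op e$ to $\ket+$, run $\op{pass}(U_R)$, and call $\op{step}(I)$. Repeat this until the last call returns a level of at least $g$.
\end{description}
Each of the following \emph{guarded operations} first calls $\op{step}(I)$ and aborts if the level is at least $1$.
\begin{description}
\item[$\op{inc}$, $\op{dec}$:] Run $\op{pass}(U\{G^{\sigma}\})$ or $\op{pass}(U\{G^{-\sigma}\})$, respectively.
\item[$\op{swap}_\gamma$:] Run $\op{pass}(U[\Sw_\gamma])$.
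\item[$\op{zero}$:] Repeatedly test $U^\dagger$, executing the controlled gate as the payload of one $\op{step}$. If the outcome is $-$, answer false. Otherwise, if the level is at least $t$, answer true.
\end{description}
\hrulefill
\caption{Operations of the counter. Here $U$, $F$, $\op d$ and $\op e$ refer to the line of $\lb$.}
\label{fig:counter}
\end{figure}

A \emph{session} is a $\op{reset}$ followed by an adaptively chosen sequence of guarded operations, with no call to $\op{cool}$. The \emph{value} $m$ is the number of increments minus the number of decrements so far in the session. An answer of $\op{zero}$ is \emph{wrong} if it differs from the truth value of $m=0$. The part of the stack below the letters $\lb$ is always handled exactly, by Lemma~\ref{lem:passage}.

\begin{lemma}[Counter]\label{lem:counter}
In an ideal execution, a session at scale $p$ contains a wrong answer with probability $O(p)$. The constant is absolute, and the bound holds conditionally on any history preceding the session.
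\end{lemma}

\subsection{The simulator}
The stack alphabet of $\op{Sim}(M,\delta)$ is $\{0,\dots,N-1\}\cup\{\lu,\lb,\la\}$. At the start of a round, the state of $M$ is in the Boolean store and the stack is a superposition of words
\[
w\,\lu^x\,\lb^{y'}\la^{y}
\]
with $w$ and $x$ fixed. The word $w$ is the tape to the left of the head. The base-$N$ digits of $x$, least significant first, are the scanned cell and the cells to its right. Initially $w$ is the input and $x=y'=y=0$. With a constant $s$ depending on $M$ and $\delta$, a round proceeds as follows.
\begin{enumerate}
\item Call $\op{cool}$ $s$ times, then $\op{reset}$.
\item Pop all letters $\lu$, counting them modulo $N$. Call $\op{inc}$ whenever the count returns to zero. The final count is the scanned symbol, and $m=\lfloor x/N\rfloor$.
\item If $M$ halts here, terminate and output its state. Otherwise toss its coins and update its state. Let $\alpha$ be the symbol it writes.
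\item For a move to the right, push $\alpha$ and put $k=1$. For a move to the left, pop a tape symbol $\beta$ (take $\beta=0$ if there is none), push $\beta+N\alpha$ letters $\lu$, and put $k=N^2$.
\item While $\op{zero}$ answers false, call $\op{dec}$ and push $k$ letters $\lu$.
\end{enumerate}
A round that ends without an abort or a wrong answer is correct. A round with wrong answers, if it reaches its end, still leaves the encoding of some configuration of $M$. The next lemma shows that aborts are unlikely, because the scale shrinks faster than $x$ grows.

\begin{lemma}\label{lem:abort}
Let $4^s\ge2N$ and fix the coin tosses of $M$. Consider an ideal execution that starts with scale $p_0$ after the first $s$ calls to $\op{cool}$. The probability that an abort or a wrong answer ever occurs is $O(p_0)$, with a constant computable from $N$.
\end{lemma}

Theorem~\ref{thm:sim} follows by combining Lemmas~\ref{lem:counter} and~\ref{lem:abort} with Theorem~\ref{thm:clock}; see Appendix~\ref{a:sim}.

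\section{Conclusion and future work}
A single stack under quantum control is a universal memory. The decision procedures for probabilistic pushdown systems therefore extend to quantum data but not to quantum control of the stack, even in approximate form.

Three questions remain. First, the exact level of $\PAST$ lies between $\Sigma^0_1$ and $\Sigma^0_2$; our clock gives no control over expected runtimes. Second, for a one-letter stack we show only that $\Test{>}$ is undecidable (Proposition~\ref{prop:past}). We do not know whether termination probabilities can be approximated in that case. Third, our simulation has a positive probability of error, and we do not know which languages can be recognized with no error at all.

\begin{thebibliography}{99}
\bibitem{AW} Ambainis, A., Watrous, J.: Two-way finite automata with quantum and classical states. Theor. Comput. Sci. 287 (2002)
\bibitem{AMPP} Avanzini, M., Moser, G., P\'echoux, R., Perdrix, S.: On the hardness of analyzing quantum programs quantitatively. ESOP (2024). arXiv:2312.13657
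\bibitem{BW} Baker, A., W\"ustholz, G.: Logarithmic forms and group varieties. J. Reine Angew. Math. 442 (1993)
\bibitem{BBBV} Bennett, C.H., Bernstein, E., Brassard, G., Vazirani, U.: Strengths and weaknesses of quantum computing. SIAM J. Comput. 26 (1997)
\bibitem{Boy} Boykin, P.O., Mor, T., Pulver, M., Roychowdhury, V., Vatan, F.: A new universal and fault-tolerant quantum basis. Inf. Process. Lett. 75 (2000)
\bibitem{BKS} Br\'azdil, T., Ku\v{c}era, A., Stra\v{z}ovsk\'y, O.: On the decidability of temporal properties of probabilistic pushdown automata. STACS (2005)
\bibitem{Chi} Childs, A.M.: Universal computation by quantum walk. Phys. Rev. Lett. 102 (2009)
\bibitem{DK} Davis, C., Kahan, W.M.: The rotation of eigenvectors by a perturbation. III. SIAM J. Numer. Anal. 7 (1970)
\bibitem{EGZ} Endrullis, J., Geuvers, H., Zantema, H.: Degrees of undecidability in rewriting. arXiv:0902.4723 (2009)
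\bibitem{EKM} Esparza, J., Ku\v{c}era, A., Mayr, R.: Model checking probabilistic pushdown automata. LICS (2004)
\bibitem{EY} Etessami, K., Yannakakis, M.: Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. J. ACM 56 (2009)
\bibitem{FYY} Feng, Y., Yu, N., Ying, M.: Reachability analysis of recursive quantum Markov chains. MFCS (2013)
\bibitem{Fey} Feynman, R.P.: Quantum mechanical computers. Found. Phys. 16 (1986)
\bibitem{Fre} Freivalds, R.: Probabilistic two-way machines. MFCS (1981)
\bibitem{Gao} Gao, M., Ma, B., Yu, T., Chen, M., Yin, J., Zhou, L.: Operator-valued generating functions for classical-quantum programs. arXiv:2611.38474 (2026)
\bibitem{GUK} Gehnen, C., Unruh, D., Katoen, J.-P.: Quantum weakest preconditions revisited: pre-expectations for expected runtime analysis. arXiv:2607.12532 (2026)
\bibitem{GS} Giles, B., Selinger, P.: Exact synthesis of multiqubit Clifford+T circuits. Phys. Rev. A 87 (2013)
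\bibitem{Gol} Golovkins, M.: Quantum pushdown automata. SOFSEM (2000). arXiv:quant-ph/0102054
\bibitem{Her} Herman, G.T.: Strong computability and variants of the uniform halting problem. Z. Math. Logik Grundlagen Math. 17 (1971)
\bibitem{KK} Kaminski, B.L., Katoen, J.-P.: On the hardness of almost-sure termination. MFCS (2015)
\bibitem{Kit} Kitaev, A.Yu.: Quantum measurements and the Abelian stabilizer problem. arXiv:quant-ph/9511026 (1995)
\bibitem{LL} Lin, D., Lin, T.: Computational complexity of model-checking quantum pushdown systems. arXiv:2506.18439 (2025)
\bibitem{LZBY} Liu, J., Zhou, L., Barthe, G., Ying, M.: Quantum weakest preconditions for reasoning about expected runtimes of quantum programs. LICS (2022)
\bibitem{Min} Minsky, M.L.: Computation: Finite and Infinite Machines. Prentice-Hall (1967)
\bibitem{MC} Moore, C., Crutchfield, J.P.: Quantum automata and quantum grammars. Theor. Comput. Sci. 237 (2000)
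\bibitem{MS} Moser, G., Schaper, M.: Automated expected cost analysis for quantum programs. arXiv:2604.03971 (2026)
\bibitem{MNYW} Murakami, Y., Nakanishi, M., Yamashita, S., Watanabe, K.: Quantum versus classical pushdown automata in exact computation. IPSJ Journal 46 (2005)
\bibitem{Nak} Nakanishi, M.: Quantum pushdown automata with a garbage tape. arXiv:1402.3449 (2014)
\bibitem{NHK} Nakanishi, M., Hamaguchi, K., Kashiwabara, T.: Expressive power of quantum pushdown automata with classical stack operations under the perfect-soundness condition. IEICE Trans. Inf. Syst. E89-D (2006)
\bibitem{Rem} Remscrim, Z.: The power of a single qubit: two-way quantum finite automata and the word problem. ICALP (2020)
\bibitem{SY} Say, A.C.C., Yakary{\i}lmaz, A.: Quantum counter automata. Int. J. Found. Comput. Sci. 23 (2012)
\bibitem{Sel} Selinger, P.: Towards a quantum programming language. Math. Struct. Comput. Sci. 14 (2004)
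\bibitem{Yak} Yakary{\i}lmaz, A.: Classical and quantum computation with small space bounds. PhD thesis, Bo\u{g}azi\c{c}i University (2011). arXiv:1102.0378
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{s:clock}}

\subsection{Proof of Lemma~\ref{lem:passage}}
The engine $U[V]$ is a circuit. The position is $-1$ exactly when $\op d=0$ and the top letter is not $\gamma$. To compute this condition into a flag, apply $\Sw_\gamma$ to an ancilla in state $\ket0$, use a Toffoli gate with negated controls, and apply $\Sw_\gamma$ again. The payload preserves the condition, so the flag can be erased in the same way. The other two engines are clearly circuits.

For each engine $W$ we give an isometry $J$ with $WJ=JU$.
\begin{itemize}
\item For $U[V]$, take $J=P\otimes1+(1-P)\otimes V$.
\item For $U\{A\}$, take $J=\sum_x\ket x\bra x\otimes A^{\max(x,0)}$.
\item For $U_R$, write $\ket{d,e,y}$ for the values of $\op d$ and $\op e$ and the number of letters $\gamma$. Take $J\ket{-1-2y-e}=\ket{0,e,y}$ and $J\ket y=\ket{1,0,y}$ for $y\ge0$.
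\end{itemize}
In each case $WJ=JU$ is immediate on basis vectors. For example, $U_R$ sends $\ket{0,1,y}$ to $\ket{0,0,y}$, $\ket{0,0,y+1}$ to $\ket{0,1,y}$, $\ket{0,0,0}$ to $\ket{1,0,0}$, and $\ket{1,0,y}$ to $\ket{1,0,y+1}$.

Hence $J$ carries tests of $U$ to tests of $W$. It also carries $\{P,1-P\}$ to the measurement of $\op d$. Before the final reflection, the passage therefore maps $J\psi$ to $JK\psi$. A state $\psi$ at rest equals $J\psi$ in the first two cases, and $\psi\otimes\ket+_{\op e}=JR\psi$ in the third. The range of $K$ is supported on non-negative positions, where $J$ has the form required by the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:bounce}}
Let $K_o$ be the Kraus operator of one iteration of $\op{bounce}(U)$ with outcome $o$, leaving out the measurement of $\op d$. It is $U/4$ times a product of $c$ factors $(1\pm U)/2$. So the $K_o$ are polynomials in $U$ without constant term, they commute, and $\sum_oK_o^\dagger K_o=1$. The tick has operator $K_*$ with
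\[
K_*^\dagger K_*=D^c/16 .
\]
For a sequence $\omega$ of outcomes, let $K_\omega$ be the product of their operators. These operators move only to the right, so
\begin{equation}\label{eq:right}
PK_\omega P=PK_\omega .
\end{equation}
Call a sequence a \emph{lap} if its last outcome is a tick and no other is. The Fourier multiplier of $K_*$ is non-zero almost everywhere. Summing a geometric series gives $\sum_{v\text{ lap}}K_v^\dagger K_v=1$.

A complete sequence of outcomes has the form $uv$, where $v$ is a lap and $u$ is a possibly empty concatenation of laps. The qubit $\op d$ is found to be $0$ after each lap of $u$, and $1$ after $v$. By~\eqref{eq:right},
\[
B_{uv}=(1-P)K_vPK_u\quad\text{if $u$ is non-empty},\qquad B_v=(1-P)K_v .
\]

\paragraph{Isometry.}
The probability that the bounce is still running after $j\ge1$ laps is $\sum_u\norm{PK_u\psi}^2$, where $u$ ranges over concatenations of $j$ laps. Each such $K_u$ moves at least $j$ positions to the right. So the sum is at most $\sum_{x<-j}|\psi(x)|^2$, which tends to $0$. Thus $B$ is an isometry.

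\paragraph{A position is visited at most once.}
We claim that, for every $\chi\in\ell^2(\Z)$,
\begin{equation}\label{eq:visit}
\sum_\omega|(K_\omega\chi)(-1)|^2\le\norm\chi^2,
\end{equation}
where $\omega$ ranges over all finite sequences of outcomes. Let $P'$ be the projection onto $x\le-2$. Since $PK_o=PK_oP'$,
\[
\sum_o\norm{PK_o\chi}^2\le\norm{P'\chi}^2=\norm{P\chi}^2-|\chi(-1)|^2 .
\]
Apply this to $K_\omega\chi$ for all $\omega$ of length $n$, and sum over $n$. The sum telescopes to~\eqref{eq:visit}.

\paragraph{The commutator.}
We have $UP-PU=Z$, where $Z\triangleq\ket0\bra{-1}$. As $Z=ZP$, equation~\eqref{eq:right} gives $ZK_vP=ZK_v$. Therefore
\[
UB_{uv}-B_{uv}U=-ZK_{uv}+(1-P)K_vZK_u ,
\]
where the second term is absent if $u$ is empty. Let $S$ be the sum of $\norm{ZK_\omega\psi}^2$ over all sequences $\omega$ that end in a tick. The final factor $K_*$ commutes with the others, so~\eqref{eq:visit} with $\chi=K_*\psi$ gives $S\le\norm{K_*\psi}^2$. Applied to $\psi$, the first terms have total squared norm $S$. The second terms have total squared norm at most $S$, by summing over $v$ first. Hence
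\[
\norm{(UB-BU)\psi}\le2\norm{K_*\psi}=\tfrac12\norm{D^{c/2}\psi}.
\]

\paragraph{Cooling.}
We have $\norm{(1-U)\chi}^2=4\langle D\rangle_\chi$ and $\norm{D^{c/2}\chi}\le\frac12\norm{(1-U)\chi}$. The commutator bound thus gives $\norm{(1-U)B\chi}\le\frac54\norm{(1-U)\chi}$. The successive differences of $R\psi$ are those of $\psi$ divided by $\sqrt2$, interleaved with zeros. So $\norm{(1-U)R\psi}^2=\frac12\norm{(1-U)\psi}^2$. Take $\chi=R\psi$ and recall that $F$ commutes with $D$. This yields the factor $(\frac54)^2\cdot\frac12=\frac{25}{32}$.\qed

\subsection{Proof of Theorem~\ref{thm:clock}}
For an interval $I$, let $Q_I$ be the corresponding spectral projection of $D$. We use two auxiliary lemmas. The first relies on the argument of Davis and Kahan~\cite{DK}. The second is a hybrid argument in the style of~\cite{BBBV}.

\begin{lemma}\label{lem:leak}
Let $I=[h_1,h_2]\subseteq[0,1]$ and $\eta>0$.
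\begin{enumerate}
\item For $I'=[h_1-\eta,h_2+\eta]$ we have $\norm{(1-Q_{I'})BQ_I}\le h_2^{c/2}/(4\eta)$.
\item For $I'=[h_1/4,(h_2+h_2^2)/4]$ we have $\norm{(1-Q_{I'})RQ_I}^2\le h_2/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $U^\dagger B-BU^\dagger=-U^\dagger(UB-BU)U^\dagger$, Lemma~\ref{lem:bounce} gives $\norm{(DB-BD)Q_I}\le h_2^{c/2}/4$. Let $h$ be the midpoint of $I$, let $\rho$ be its radius, and put $X=(1-Q_{I'})BQ_I$. Then
\[
(\rho+\eta)\norm X\le\norm{(D-h)X}\le\norm{X(D-h)}+h_2^{c/2}/4\le\rho\norm X+h_2^{c/2}/4 .
\]

(2) We have $\widehat{R\psi}(z)=(1+z)\hat\psi(z^2)/\sqrt2$. So the spectral weight at $e^{ik}$, for $|k|\le\pi$, is split between $e^{ik/2}$ and $-e^{ik/2}$ in the proportions $\cos^2(k/4)$ and $\sin^2(k/4)$. If $h=\sin^2(k/2)$, then
\[
\sin^2(k/4)=\tfrac12\bigl(1-\sqrt{1-h}\bigr)\in[h/4,(h+h^2)/4].
\]
For $h\in I$, the first part thus lies in $I'$, and the second has proportion at most $h_2/2$.\qed
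\end{proof}

\begin{lemma}\label{lem:hybrid}
Modify a quantum process as follows. At moments determined by the history, boundedly many between two measurements, replace the current unit vector $\chi$ by $Q\chi/\norm{Q\chi}$, where $Q\ne0$ is a projection determined by the history. If $Q\chi=0$, use any unit vector in the range of $Q$. Call $\norm{(1-Q)\chi}$ the \emph{cost} of the replacement. Then the probability of any event concerning the outcomes changes by at most the expected total cost in the modified process.
\end{lemma}
\begin{proof}
The cost is the trace distance between the old and the new vector. Let process $j$ make only the first $j$ replacements. Processes $j-1$ and $j$ agree with the modified process up to the $j$-th replacement. So their probabilities of any event differ by at most the expected cost of that replacement. An event that depends on a fixed finite number of outcomes has the same probability in the modified process as in process $j$, for large $j$. Summing over $j$ proves the bound for these events. The monotone class theorem extends it to all events.\qed
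\end{proof}

By Lemma~\ref{lem:passage}, the clock evolves under the Kraus operators $FB_\omega$, $FB_\omega R$ and $(1\pm U^\dagger)/2$, whatever the payloads are. These operators define a process for every unit vector of $\ell^2(\Z)$, even one that is not at rest. We work with this extended process.

\paragraph{A single scale.}
Suppose first that $\psi$ is in the range of $Q_{[p_0/2,p_0]}$, with $p_0\le1/32$. We maintain a scale $p$ and a window $[\alpha_1p,\alpha_2p]$, starting from $p=p_0$, $\alpha_1=1/2$ and $\alpha_2=1$. They are updated as follows.
\begin{itemize}
\item After the $i$-th bounce at scale $p$, decrease $\alpha_1$ by $p/i^2$ and increase $\alpha_2$ by $p/i^2$.
\item After an application of $R$, increase $\alpha_2$ by $4p$ and then divide $p$ by $4$. The bounce of this call to $\op{cool}$ counts as the first one at the new scale.
\end{itemize}
Over the whole execution, each $\alpha_j$ moves by at most $(\pi^2/6+4)\cdot\frac43p_0\le1/4$. Hence the window always lies in $[p/4,2p]$.

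After each update, project the clock onto the new window as in Lemma~\ref{lem:hybrid}. Draws and reflections preserve the spectral subspaces of $D$, so the modified clock is in the current window before each operation. In state $\chi$, a draw has level at least $i$ with probability $\langle D^i\rangle_\chi$. The modified process is therefore an ideal execution.

We bound the cost incurred at scale $p$. By Lemma~\ref{lem:leak}(2), the application of $R$ costs at most $\sqrt p$. By Lemma~\ref{lem:leak}(1) with $\eta=p^2/i^2$, and by Cauchy--Schwarz over the outcomes, the $i$-th bounce has conditional expected cost at most
\[
\frac{(2p)^{c/2}\,i^2}{4p^2}=O(p^{3r+1}i^2).
\]
Every bounce at this scale, except possibly the first, is followed by a draw. That draw aborts with probability at least $(p/4)^r$. So for $i\ge2$ the $i$-th bounce takes place with probability at most $(1-(p/4)^r)^{i-2}$. Since $\sum_{i\ge2}i^2(1-(p/4)^r)^{i-2}=O(p^{-3r})$, all bounces at scale $p$ together have expected cost $O(p)$.

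Summing over $p=4^{-n}p_0$, the expected total cost is $O(\sqrt{p_0})$. By Lemma~\ref{lem:hybrid},
\begin{equation}\label{eq:single}
\textstyle\Pr_\psi(E)=O\bigl((a+1)\sqrt{p_0}\bigr).
\end{equation}

\paragraph{An arbitrary state.}
With the client's state fixed, the function $\chi\mapsto\norm\chi^2\Pr_{\chi/\norm\chi}(E)$ is a positive semidefinite quadratic form, bounded by $\norm\chi^2$. This is clear for events that depend on finitely many outcomes, and it is preserved under monotone limits. Its square root is thus a continuous seminorm.

Put $d=\langle D\rangle_\psi$ and $p_*=d^{2/3}$. If $p_*>1/32$, the theorem holds with any $C\ge6$. Otherwise write $\psi=\psi_>+\sum_{n\ge0}\psi_n$, according to the spectral intervals $(p_*,1]$ and $(2^{-n-1}p_*,2^{-n}p_*]$. Nothing is left over, because $D$ has trivial kernel. Markov's inequality gives $\norm{\psi_>}^2\le d/p_*=d^{1/3}$. By the triangle inequality and~\eqref{eq:single},
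\[
\textstyle\sqrt{\Pr_\psi(E)}\le d^{1/6}+\sum_{n\ge0}O\bigl(\sqrt{a+1}\,(2^{-n}p_*)^{1/4}\bigr)=O\bigl(\sqrt{a+1}\;d^{1/6}\bigr).
\]
Squaring proves the theorem.\qed

\section{Proofs from Section~\ref{s:sim}}

\subsection{Proof of Lemma~\ref{lem:counter}}
Put $\epsilon=(2p)^g$. For $\mu\in\Z$, define the \emph{energy}
\[
\En_\mu(\varphi)\triangleq\sum_x\norm{\varphi(x+1)-G^\mu\varphi(x)}^2=\norm{(U^\dagger-G^\mu)\varphi}^2\le4\norm\varphi^2 .
\]
Between operations we track $\En_{\sigma m}$, with $m=0$ during the reset. In every expectation below, an execution that does not reach the moment in question contributes $0$.

\paragraph{A pass adds at most $2\epsilon$ to the expected energy.}
First take the engine $U$, fix $\mu$, and leave out the final reflection. The shift preserves $\En_\mu$. A measurement of $\op d$ affects only the term $x=-1$, so
\[
\En_\mu(P\varphi)+\En_\mu((1-P)\varphi)\le\En_\mu(\varphi)+\norm{\varphi(-1)}^2+\norm{\varphi(0)}^2 .
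\]
Let $\mathcal W(\varphi)=\sum_{x\le-1}\norm{\varphi(x)}^2+\sum_{x\le-2}\norm{\varphi(x)}^2$, which lies in $[0,2]$ for unit vectors. Measuring $\op d$ preserves $\mathcal W$ in expectation. A shift that results in the state $\varphi$ lowers $\mathcal W$ by exactly $\norm{\varphi(-1)}^2+\norm{\varphi(0)}^2$. It is followed by a measurement with conditional probability at most $\epsilon$. Hence $\En_\mu+\epsilon\mathcal W$ is a non-negative supermartingale. By Fatou's lemma, the expected final energy exceeds the initial energy by at most $2\epsilon$.

The other engines reduce to this case by Lemma~\ref{lem:passage} and the identities
\[
\En_{\mu\pm1}\bigl(x\mapsto G^{\pm x}\varphi(x)\bigr)=\En_\mu(\varphi),\qquad \En_{-\mu}(F\varphi)=\En_\mu(\varphi),\qquad \En_0(R\varphi)=\tfrac12\En_0(\varphi).
\]
The first two show that the index follows $\sigma m$. For example, $\op{inc}$ changes it from $\sigma m$ to $(-\sigma)(m+1)$.

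\paragraph{The reset leaves expected energy $O(p^g)$.}
Let $e_n$ be the expected energy after the $n$-th pass of the reset, with $e_0\le4$. Let $\pi_n$ be the probability that this pass starts. Then $e_n\le e_{n-1}/2+2\epsilon\pi_n$. Each iteration is the last with conditional probability at least $(p/4)^g$, so $\sum_n\pi_n\le(4/p)^g$. It follows that
\[
\sum_{n\ge1}e_n\le e_0+4\epsilon\sum_n\pi_n\le4+4\cdot8^g .
\]
After each pass, the reset ends with conditional probability at most $\epsilon$. Its expected final energy is thus at most $\epsilon\sum_{n\ge1}e_n=O(p^g)$.

\paragraph{The energy stays small.}
The Kraus operators $(1\pm U^\dagger)/2$ of $\op{zero}$ commute with $U^\dagger-G^\mu$. So these tests preserve the expected energy. Hence, for $n\le p^{-2}$, the expected energy at the start of the $n$-th guarded operation is at most
\begin{equation}\label{eq:energy}
O(p^g)+2\epsilon n=O(p^{g-2}).
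\end{equation}
Each guard aborts with conditional probability at least $p/4$. By Markov's inequality, more than $p^{-2}$ guarded operations start with probability at most $4p$. It remains to consider the first $p^{-2}$ of them, during which $|m|\le p^{-2}$.

\paragraph{One zero test.}
Condition on the history before the first test of a call to $\op{zero}$. Let the state be $\varphi$, and write $\mu=\sigma m$ and $\En=\En_\mu(\varphi)$. Let $\tau$ be the number of steps until the first level of at least $t$, if the calls to $\op{step}$ were to continue. By Definition~\ref{def:ideal}, $\tau$ is independent of the test outcomes, $\Ex\tau\le(4/p)^t$, and $\Pr[\tau=n]\le(2p)^t$ for all $n$. The first $n$ tests all give $+$ with probability $\langle(1-D)^n\rangle_\varphi$.

If $m=0$, then $\langle D\rangle_\varphi=\En/4$. Since $1-(1-D)^n\le nD$, the answer is wrong with probability at most $(4/p)^t\En/4$.

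Suppose $m\ne0$. As $G\in SU(2)$, the operator $(2-G^\mu-G^{-\mu})/4$ is the scalar $h=|\lambda^m-1|^2/4$. Proposition~\ref{prop:baker} and $2|m|\le p^{-3}$ give $h\ge p^\nu$. Moreover,
\[
\norm{(D-h)\varphi}\le\tfrac14\norm{(U^\dagger-G^\mu)\varphi}+\tfrac14\norm{(U-G^{-\mu})\varphi}=\tfrac12\sqrt{\En}.
\]
By Chebyshev's inequality, $\varphi$ has weight at most $\En/h^2$ on the part of the spectrum of $D$ below $h/2$. So the answer is wrong with probability at most
\[
\frac{\En}{h^2}+(2p)^t\sum_{n\ge1}(1-h/2)^n\le p^{-2\nu}\En+2(2p)^tp^{-\nu}.
\]

\paragraph{All zero tests.}
Take expectations using~\eqref{eq:energy}, and sum over at most $p^{-2}$ operations. The probability of a wrong answer is at most
\[
4p+O\bigl(p^{g-4-t}+p^{g-4-2\nu}+p^{t-\nu-2}\bigr)=4p+O(p^{\nu+1}+p^4+p)=O(p).
\]
This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:abort}}
We may assume $p_0\le1/48$. Number the rounds from $0$. The session of round $j$ has scale $p=4^{-sj}p_0$. If all earlier rounds are correct, then $x<N^{j+1}$ at its start, by induction. Without a wrong answer, the round then makes at most $C_NN^j$ guarded operations, where $C_N$ is computable from $N$.

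Put $\Delta=\lceil p^{-g-1}\rceil$ and $L=p^{-(r-1)}$. We list the bad events of round $j$ with bounds on their probabilities.
\begin{enumerate}
\item Some answer is wrong: $O(p)$, by Lemma~\ref{lem:counter}.
\item One of the first $C_NN^j$ guards aborts: at most $2pC_NN^j$.
\item More than $p^{-2}$ guarded operations start: at most $4p$.
\item The reset starts more than $\Delta$ iterations: at most $(4/p)^g/\Delta=O(p)$.
\item One of the first $L$ calls to $\op{step}$ has level $r$: at most $L(2p)^r=O(p)$.
\item Among the first $L$ calls to $\op{step}$, some $\Delta$ consecutive ones all have level below $g$: at most $L\exp(-4^{-g}/p)=O(p)$.
\end{enumerate}
Since $4^s\ge2N$, these bounds sum to $O(p_0)$ over all rounds.

Suppose that no bad event ever occurs. It suffices to show that each round makes at most $L$ calls to $\op{step}$, since then no abort occurs. We argue by induction along the execution, using that $\Delta$ grows from round to round.

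During a pass, $\op d$ is measured at least once in every $\Delta$ steps. When it is found to be $1$, the counter was supported on negative positions at most $\Delta$ steps earlier. So after the reflection, its support lies in $[-\Delta,-1]$. This also holds initially. A call to $\op{zero}$ makes at most $\Delta$ tests, because $t\le g$, and so extends the support by at most $\Delta$. There is a pass between any two such calls. Thus between operations the support lies in $[-2\Delta,-1]$, and after an application of $R$ it lies in $[-4\Delta,-1]$.

Consequently, each pass takes at most $5\Delta$ steps. Each guarded operation and each iteration of the reset takes at most $6\Delta$ steps. The whole round takes at most
\[
6\Delta(\Delta+p^{-2})\le12\Delta^2\le48p^{-2g-2}\le p^{-2g-3}=L
\]
steps, as required.\qed

\section{Proof of Theorem~\ref{thm:sim}}
\label{a:sim}

\paragraph{Every round ends.}
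Let $E$ be the event that round $j$ starts and never ends. Bounces end almost surely, and every other loop calls $\op{step}$. So on $E$ the round almost surely makes infinitely many draws.

Consider the moment before one of these draws, and put $d=\langle D\rangle_\psi$ for the current clock state $\psi$. In an ideal execution from this moment, $E$ has probability $0$, because the scale stays fixed and each draw aborts with probability at least $(p_0/4)^r$. By Theorem~\ref{thm:clock}, the true conditional probability of $E$ is at most $Cd^{1/3}$. It is also at most $1-d^r$, because the draw aborts with probability $\langle D^r\rangle_\psi\ge d^r$. The minimum of these two bounds is at most a constant smaller than $1$, whatever $d$ is. By L\'evy's zero--one law, the conditional probability of $E$ tends to $1$ almost surely on $E$. Hence $\Pr(E)=0$.

\paragraph{Part 1.}
The coin tosses of $M$ are independent of the rest of the execution, so we may fix them in advance. By Lemma~\ref{lem:bounce}, after $s$ calls to $\op{cool}$ we have $\Ex\langle D\rangle\le(25/32)^s$, from any state of the clock. Apply Theorem~\ref{thm:clock} at this moment of the first round, to the event of Lemma~\ref{lem:abort}. By Jensen's inequality, an abort or a wrong answer occurs with probability $O((25/32)^{s/3})$. The constant is computable from $N$ and does not depend on $s$. Choose $s$ with $4^s\ge2N$ such that this bound is at most $\delta$. Since every round ends, part~1 follows.

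\paragraph{Part 2.}
Condition on an arbitrary history up to the start of any round. Consider the event that this round or a later one contains a wrong answer. Take an ideal execution that starts after the $s$ calls to $\op{cool}$ of this round. By Lemma~\ref{lem:counter}, the event has probability $\sum_jO(4^{-sj}p_0)=O(p_0)$ there. As in part~1, its true conditional probability is $O((25/32)^{s/3})$, uniformly in the history. Enlarge $s$ so that this is at most $1/2$.

The probability that at least $n$ rounds contain a wrong answer is then at most $2^{-n}$. At most one round aborts. So almost surely only finitely many rounds are incorrect.\qed

\section{Proof of Theorem~\ref{thm:table}}

\subsection*{Membership}
Let $\tp_n$ be the probability of termination within $n$ steps. There are finitely many histories of that length. Their unnormalized state vectors have finite support and entries in $\Z[1/\sqrt2,i]$. So $\tp_n$ is a computable algebraic number, and $\tp=\sup_n\tp_n$. Now
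\[
\tp>a\iff\exists n.\ \tp_n>a,\qquad\qquad \tp\ge a\iff\forall k\ge1.\,\exists n.\ \tp_n>a-1/k .
\]
Complements and intersections give the remaining testing problems and $\AST$. A program is in $\PAST$ if and only if $\exists k.\,\forall n.\ \sum_{i<n}(1-\tp_i)\le k$.

\subsection*{Approximation, testing and almost-sure termination}
Let $M$ be deterministic. By Theorem~\ref{thm:sim}(1), $\tp(\op{Sim}(M,\delta))$ is at least $1-\delta$ if $M$ halts on the empty input, and at most $\delta$ otherwise. With $\delta<1/2-\epsilon$, an approximation within $\epsilon$ would decide the halting problem. With $\delta=1/3$ and threshold $1/2$, we obtain the hardness of $\Test{>}$ and $\Test{\le}$.

For $\AST$ we use Herman's theorem~\cite{Her}, see also~\cite{EGZ}: the set of deterministic Turing machines that halt from every configuration with finitely many non-blank cells is $\Pi^0_2$-complete. Given $M$, form $M'$ by adding a new initial state. In this state, $M'$ writes a random symbol, moves in a random direction, and either stays in the new state or enters a random state of $M$. Every choice has positive probability. So $M'$ leaves the new state almost surely, and from the empty tape it reaches every configuration of $M$ with positive probability. Let $\stm=\op{Sim}(M',1/2)$.

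Suppose that $M$ halts from every configuration. Then $M'$ halts almost surely from every configuration. For each $j$, the event that there are infinitely many rounds, all correct from the $j$-th on, thus has probability $0$. By Theorem~\ref{thm:sim}(2), $\tp(\stm)=1$.

Suppose instead that $M$ runs forever from some configuration. A finite sequence of coin tosses leads $M'$ there. Given these tosses, $\stm$ runs forever with probability at least $1/2$, by Theorem~\ref{thm:sim}(1). So $\tp(\stm)<1$.

Hence $\AST$ is $\Pi^0_2$-hard. Taking threshold $1$, the problems $\Test{=}$ and $\Test{\ge}$ are $\Pi^0_2$-hard, and $\Test{<}$ is $\Sigma^0_2$-hard.

\subsection*{Positive almost-sure termination}

\begin{proposition}\label{prop:past}
$\Test{>}$ is $\Sigma^0_1$-hard for one stack letter, and $\PAST$ is $\Sigma^0_1$-hard for two stack letters.
\end{proposition}
\begin{proof}
Halting is $\Sigma^0_1$-hard for deterministic machines with two counters that start at zero~\cite{Min}. We may assume that each decrement directly follows a test showing that the counter is positive, and that the machine empties both counters before halting.

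Consider the following experiment. Prepare a qubit $\q$ in $\ket+$. In the branch $\q=i$, the number of letters $\la$ represents counter $i\in\{0,1\}$. Follow the instructions of the machine, but before each one \emph{give up} with probability $1/2$. An update of counter $i$ is a push or pop controlled on $\q=i$. For a test of counter $i$, guess the result with a fair coin. Then measure the predicate ``$\q=i$ and the top of the stack contradicts the guess'', and give up if it holds. On reaching the halting instruction, measure $\q$ in the basis $\ket\pm$ and report success on $+$. On giving up, decide success by a fair coin. Finally pop all letters $\la$ and reset the qubits. The experiment has finite expected duration.

If the halting instruction is reached with all guesses right, the two branches end with equal stacks, and success is certain. If some guess is wrong and the experiment continues, one branch has been removed. Then $\q$ stays in a basis state, and success has probability $1/2$. So the overall success probability exceeds $1/2$ if the machine halts, and equals $1/2$ otherwise.

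For the first claim, terminate on success and diverge on failure. For the second, push one letter $\lb$ and repeat the experiment. Pop a $\lb$ after each success, push a $\lb$ after each failure, and terminate when no $\lb$ is left. This random walk has finite expected length exactly when it is biased downwards. By Wald's identity, the same holds for the number of program steps.\qed
\end{proof}

\subsection*{Classical control}
We follow~\cite{EKM,EY}, with superoperators in place of probabilities. Add a bottom marker to the stack. A classically controlled program is then a pushdown system with finitely many control points and rules $(i,\gamma)\to(j,w)$, where $|w|\le2$. Each rule is labeled by a completely positive map $\Phi$ on the qubits, with algebraic entries. Multiply every label by a parameter $z\in[0,1]$. Then add rules, labeled by the identity, that empty the stack after termination.

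Let $\mathcal F_{i\gamma j}$ be the sum of the composed labels over all runs from $(i,\gamma)$ to $(j,\varepsilon)$. The partial sums are trace non-increasing, so the sum converges. Splitting off the first rule gives
\[
\mathcal F_{i\gamma j}=\sum_{(i,\gamma)\to(j,\varepsilon)}\Phi+\sum_{(i,\gamma)\to(k,\alpha)}\mathcal F_{k\alpha j}\circ\Phi+\sum_{(i,\gamma)\to(k,\beta\alpha)}\ \sum_l\mathcal F_{l\beta j}\circ\mathcal F_{k\alpha l}\circ\Phi .
\]
The right-hand side is monotone in the completely positive order. Its iterates from $0$ sum over increasing sets of runs, which exhaust all runs. So $\mathcal F$ is the least completely positive solution.

Complete positivity means that the Choi matrix is positive semidefinite. Hence the least solution is first-order definable over the real numbers, as a function of $z$. So is
\[
f(z)=\sum_n\Pr[\text{termination after exactly $n$ steps}]\,z^n .
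\]
We have $\tp=f(1)$. The expected number of steps is finite if and only if $\exists k.\,\forall z\in[0,1).\ 1-f(z)\le k(1-z)$. The first-order theory of the reals is decidable by Tarski's theorem. This decides all the problems of Table~\ref{tab:main} under classical control, and bisection gives approximations.\qed

\end{document}
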